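\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\Sy}{\mathfrak S}
\newcommand{\mc}{\mathcal}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\res}{\operatorname{res}}

\title[Torsion orders of symmetric powers]{On the exact growth of the torsion order of symmetric powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a smooth projective complex variety of finite torsion order $m$. We prove that the torsion order of its $n$-th symmetric power divides $m\prod_{\ell\mid m}\ell^{\lfloor\log_\ell n\rfloor}$. For each $m$ we construct a unirational variety for which equality holds for all $n$ at once. This gives the best possible answer to a question of Schreieder. In particular, torsion orders of symmetric powers grow at most polynomially, and they can be unbounded for a rationally connected variety. The examples rest on a study of zero-cycles on the symmetric powers of a product of two curves.
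\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic zero and let $V$ be a proper $k$-variety. The generic point of $V$ defines a point $\delta_V\in V(k(V))$. The \emph{torsion order} $\Tor(V)$ is the order of its class in
\begin{equation}\label{deftor}
\operatorname{Coker}\big[CH_0(V)\to CH_0(V_{k(V)})\big].
\end{equation}
It is the least multiple of the diagonal of $V$ that has a decomposition in the sense of Bloch and Srinivas \cite{BS}. This invariant was studied by Chatzistamatiou and Levine \cite{CL} and by Kahn \cite{Kahn}. For smooth projective varieties it is a stable birational invariant. It is finite if $V$ is rationally connected, and it divides the degree of every unirational parametrization of $V$.

Let $X$ be smooth and projective, of finite torsion order, and let $S^nX=X^n/\Sy_n$. The quotient map $X^n\to S^nX$ gives the estimate
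\begin{equation}\label{old}
\Tor(S^nX)\ \big|\ n!\cdot\Tor(X)^n;
\end{equation}
see \cite[Lemma 11.4]{Sch}. Schreieder asks whether this can be improved \cite[Question 11.5]{Sch}. The question is tied to the problem of unirationality. Symmetric powers of projective space are rational, so if $X$ has a unirational parametrization of degree $d$, then
\begin{equation}\label{olduni}
\Tor(S^nX)\ \big|\ d^{\,n};
\end{equation}
see \cite[Proposition 11.8]{Sch}. Hence a rationally connected variety for which infinitely many primes divide the numbers $\Tor(S^nX)$, as (\ref{old}) permits, could not be unirational.

We determine the optimal estimate. It is much smaller than either (\ref{old}) or (\ref{olduni}). For $m,n\geq1$, set
\[
N(m,n):=m\prod_{\ell\mid m}\ell^{\lfloor\log_\ell n\rfloor},
\]
where $\ell$ runs through the primes dividing $m$.

\begin{thm}\label{main1}
Let $X$ be a smooth projective $k$-variety of finite torsion order $m$, and let $Y$ be a smooth projective model of $S^nX$. Then
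\[
m\ \big|\ \Tor(S^nX)\ \big|\ \Tor(Y)\ \big|\ N(m,n).
\]
\end{thm}

Thus no new prime ever appears, and the above approach to non-unirationality cannot succeed. If $m$ is a prime power, the bound is at most $mn$. For example, the Hilbert scheme of $n$ points on an Enriques surface has torsion order at most $2n$, since the surface has torsion order $2$ by \cite{Kahn}.

Our main result is that the bound is attained for all $m$ and $n$, even among unirational varieties.

\begin{thm}\label{main2}
For every $m\geq2$ there is a smooth projective complex variety $X$ of dimension $m+2$, with a dominant rational map $\P^{m+2}\dashrightarrow X$ of degree $m$, such that
\[
\Tor(S^nX)=N(m,n)\qquad\text{for all } n\geq1.
\]
The same equality holds for the smooth projective models of $S^nX$.
\end{thm}

The case $n=1$ gives $\Tor(X)=m$. So the optimal right-hand sides in (\ref{old}) and (\ref{olduni}) are $N(\Tor(X),n)$ and $N(d,n)$. For $m=2$, the variety $X$ is birational to a conic bundle over $\P^3$, and its symmetric powers have torsion orders $2,4,4,8,8,8,8,16,\dots$

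The upper bound in Theorem \ref{main1} is a special case of a statement on all permutation groups.

\begin{thm}\label{main3}
Let $X$ be as in Theorem \ref{main1} and let $G\subset\Sy_n$ be a subgroup. Let $Y$ and $Y_G$ be smooth projective models of $X^n/G$ and of $\A^n/G$. Then $\Tor(Y)$ divides $\lcm\big(N(m,n),\Tor(Y_G)\big)$.
\end{thm}

Let us indicate how these results are proved. In \S\ref{upper} we view the generic point of $X^n/G$ as a rational point of a Weil restriction of $X$. We cut its class into pieces, and kill each piece in two ways: by a norm argument, and by Karpenko's Weil transfer of cycles \cite{Kar}. Weil transfer is also used in \cite{TrE} to study zero-cycles on symmetric powers over number fields. Voevodsky's symmetric powers of motives \cite{Voe} are a related construction.

Most of the work goes into Theorem \ref{main2}. In \S\ref{curves} we take a product $Z=E\times C$ of an elliptic curve and a curve of genus $2$, with a Brauer class of order $m$. We bound from below the order of the generic point of $S^nZ$ modulo those effective cycles that contain a point splitting the class (Proposition \ref{key}). Hodge theory forces the cohomological action of the relevant correspondences to be symmetric, and integrality then produces binomial coefficients. The integrality is tested by degenerating the curves, an idea taken from Gabber's appendix to \cite{CTG}.

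In \S\ref{degen} we transport this bound to a Severi--Brauer fibration over $\A^3$, of the kind used by Artin and Mumford \cite{AM} and by Colliot-Th\'el\`ene and Ojanguren \cite{CTO}. For this we use the specialization method of Voisin \cite{Voi} and of Colliot-Th\'el\`ene and Pirutka \cite{CTP}. As in the work of Lange and Schreieder \cite{LS}, we apply it to a family that is not proper. The facts on Betti cohomology of function fields needed in \S\ref{curves} are collected in \S\ref{betti}, which is independent of the other sections.

\subsection*{Notation and reminders}
A variety is an integral quasi-projective scheme over a field. We write $v_\ell$ for the $\ell$-adic valuation. If $V$ is a $k$-scheme and $F/k$ is a field extension, a class in $CH_0(V_F)$ is called \emph{constant} if it comes from $CH_0(V)$. For a finite extension $L/F$, we write $N_{L/F}:CH_0(V_L)\to CH_0(V_F)$ for the pushforward. Since the characteristic is zero, $(S^nV)(F)$ is the set of effective zero-cycles of degree $n$ on $V_F$, and the formation of relative symmetric powers commutes with base change. If $V'\to V$ is a birational morphism of proper varieties, pushing forward shows that $\Tor(V)$ divides $\Tor(V')$.

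Let $A$ be a regular local ring with fraction field $F$ and residue field $\kappa$, and let $\mc V$ be a quasi-projective $A$-scheme. Fix an ordered regular system of parameters of $A$. Iterating the construction of \cite[\S20.3]{Ful} gives a specialization map
\begin{equation}\label{sp}
CH_0(\mc V_F)\to CH_0(\mc V_\kappa).
\end{equation}
For a section of $\mc V$ over $A$, it sends the class of the generic value to the class of the special value. Properness is not needed. Apply this to the local rings of a proper $k$-variety $V$ at its smooth points, and extend scalars. We obtain:
\begin{equation}\label{smoothpt}
\text{if $e[\delta_V]=z$ with $z\in CH_0(V)$, then $e[y]=z$ in $CH_0(V_F)$}
\end{equation}
for every $F/k$ and every $F$-point $y$ of the smooth locus of $V$.

The cohomology of a complex variety means its singular cohomology. For a finitely generated field $F/\C$, we set $H^j(F):=\varinjlim H^j(U,\Z)$, where $U$ runs through the dense open subsets of a model of $F$.

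\section{Weil transfer and proof of Theorems \ref{main1} and \ref{main3}}\label{upper}

In this section $X$ is a smooth projective $k$-variety with $\Tor(X)=m<\infty$. We may assume that $\dim X>0$. Fix $p_0\in X(k)$. By (\ref{smoothpt}), we have $m([p]-[p_0])=0$ in $CH_0(X_F)$ for all $F/k$ and all $p\in X(F)$.

\subsection{Twisted powers}

Let $F/k$ be a field extension. Let $L/F$ be a finite Galois extension whose group $\Gamma$ acts on $I=\{1,\dots,n\}$. Let $\Gamma$ act on $X_L^I$ both through $L$ and by permuting the factors, and let $R$ be the quotient. This is a smooth projective $F$-variety, namely the Weil restriction of $X$ along the \'etale algebra defined by $I$. We have
\[
R(F)=\{(p_i)\in X(L)^I:\ p_{\gamma i}=\gamma p_i\text{ for all }\gamma\in\Gamma,\ i\in I\}.
\]
Let $o=(p_0,\dots,p_0)\in R(F)$. For a subgroup $H\subset\Gamma$, we identify the cycles on $R_{L^H}$ with the $H$-invariant cycles on $X^I_L$. Then $N_{L^H/F}$ is the sum over $\Gamma/H$.

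\begin{prop}\label{weil}
For every $\rho\in R(F)$, the class $[\rho]-[o]\in CH_0(R)$ is killed by $N(m,n)$.
\end{prop}

\begin{proof}
Write $\rho=(p_i)$ and $z_i=[p_i]-[p_0]$. For $J\subset I$, let $z_J$ be the exterior product of the $z_j$ for $j\in J$ and of $[p_0]$ in the other factors. We have an equality of cycles
\[
[\rho]-[o]=\sum_{J\neq\emptyset}z_J.
\]
Let $\Gamma_J$ be the stabilizer of $J$ and $F_J$ its fixed field. Grouping the subsets into orbits expresses $[\rho]-[o]$ as a sum of cycles $N_{F_J/F}(z_J)$. So it suffices to show that $N(m,n)$ kills $z_J$ in $CH_0(R_{F_J})$.

Choose $i\in J$. Let $O\subset J$ be its $\Gamma_J$-orbit, of cardinality $r\leq n$. Let $F'$ be the fixed field of the stabilizer of $i$ in $\Gamma_J$. Then $[F':F_J]=r$ and $p_i\in X(F')$, so that $mz_i=0$ in $CH_0(X_{F'})$.

Over $F'$ the $i$-th factor splits off: $R_{F'}=X_{F'}\times R'$, and $z_J=z_i\times z'$ for a zero-cycle $z'$ on $R'$. Thus $m$ kills $z_J$ over $F'$. Taking the norm gives
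\begin{equation}\label{kill1}
mr\,z_J=0\quad\text{in }CH_0(R_{F_J}).
\end{equation}

Next we use the construction of \cite{Kar}. There is a one-cycle $W$ on $X_{F'}\times\A^1$, with components finite and flat over $\A^1$, whose fibres satisfy $W_0-W_1=mz_i$. After subtracting $W_1\times\A^1$, we have $W_0=mz_i$ and $W_1=0$. The conjugates of $W$ under $\Gamma_J$ are cycles $W^{(j)}$ on $X_L\times\A^1$, indexed by $j\in O$. Form their fibre product over $\A^1$. It is defined by multilinearity from the fibre products of the components, which are again finite and flat over $\A^1$. Its fibres are therefore the exterior products of the fibres of the $W^{(j)}$.

Multiply this one-cycle by $z_j$ in the factors $j\in J\setminus O$ and by $[p_0]$ in the factors $j\notin J$. The result is $\Gamma_J$-invariant, so it is a one-cycle on $R_{F_J}\times\A^1$. Its fibres at $0$ and $1$ are $m^rz_J$ and $0$. Hence
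\begin{equation}\label{kill2}
m^r z_J=0\quad\text{in }CH_0(R_{F_J}).
\end{equation}
Since $r\leq n$, the integer $\gcd(mr,m^r)$ divides $N(m,n)$. We conclude by (\ref{kill1}) and (\ref{kill2}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
Let $\tilde B\subset\A^n$ be the open set of points with distinct coordinates. Set
\[
B=\tilde B/G,\qquad \mc R=(X^n\times\tilde B)/G.
\]
The projection $\mc R\to B$ is smooth and projective. Its fibres are twisted powers as above, and $p_0$ defines a section $o:B\to\mc R$. Let $\pi:\mc R\to X^n/G$ be the other projection.

Let $U\subset X^n/G$ be a dense open set over which $X^n$ is a $G$-torsor, and which is identified with an open subset of $Y$. Let $\Theta\subset\mc R\times Y$ be the closure of the graph of $\pi^{-1}(U)\to Y$. For $u\in\mc R(F)$, let $\Theta(u)\in CH_0(Y_F)$ be the pullback of $[\Theta]$ along $u$. If $\pi(u)$ lies in $U$, then $\Theta(u)=[\pi(u)]$.

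Take $F=k(Y)$. The fibre of $\pi$ over $\delta_Y$ is a dense open subset of the twist of $\A^n_F$ by a $G$-torsor, and this twist is a vector space. So there is $\rho\in\mc R(F)$ with $\pi(\rho)=\delta_Y$. Let $b\in B(F)$ be its image. The restriction of $[\Theta]$ to $\mc R_b\times Y$ induces a homomorphism $CH_0(\mc R_b)\to CH_0(Y_F)$. By Proposition \ref{weil},
\[
N(m,n)\big([\delta_Y]-\Theta(o(b))\big)=0.
\]

We may choose $Y_G$ to contain $B$ as an open subset. Extend the class $(o\times\mathrm{id})^*[\Theta]$ from $B\times Y$ to a correspondence $\Theta'$ on $Y_G\times Y$. Then $\Theta(o(b))=\Theta'_*[b]$. By (\ref{smoothpt}), the class $\Tor(Y_G)[b]$ is constant, hence so is $\Tor(Y_G)\,\Theta(o(b))$. The theorem follows.
\end{proof}

\subsection{Comparing symmetric powers}

\begin{lemma}\label{mono}
If $r\leq n$, then $\Tor(S^rX)$ divides $\Tor(S^nX)$.
\end{lemma}

\begin{proof}
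For a projective variety $V$, sending a point of $S^dV$ to its zero-cycle, and taking norms, defines a homomorphism $CH_0((S^dV)_F)\to CH_0(V_F)$. Indeed, let $T\to(S^dV)_F$ be a morphism from a smooth projective curve. The generic point gives a zero-cycle on $V_{F(T)}$. The fibres of its closure in $T\times V$ are the cycles attached to the points of $T$, as one checks on a finite cover of $T$ that lifts to $V^d$. So rational equivalence is respected.

Compose this with the morphism $S^nX\to S^{\binom nr}(S^rX)$ that sends an unordered $n$-tuple to its $r$-element subtuples. We get homomorphisms
\[
\tau_r:CH_0((S^nX)_F)\to CH_0((S^rX)_F)
\]
which preserve constant classes.

Let $e=\Tor(S^nX)$ and argue by induction on $r$. Let $F=k(S^rX)$ and $\delta=\delta_{S^rX}$. Adding $n-r$ distinct $k$-points to $\delta$ gives a smooth $F$-point $y$ of $S^nX$. By (\ref{smoothpt}), the class $e\,\tau_r[y]$ is constant. Now $\tau_r[y]-[\delta]$ is a sum of a constant class and of images of the classes $\tau_j[\delta]$, for $0<j<r$, under $k$-morphisms $S^jX\to S^rX$. The cycle $\tau_j[\delta]$ is supported in the smooth locus of $S^jX$. So $e\,\tau_j[\delta]$ is constant, by induction and (\ref{smoothpt}). Hence $e[\delta]$ is constant.
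\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The first divisibility is Lemma \ref{mono} with $r=1$. For the second, take for $Y$ a resolution of $S^nX$. The third is Theorem \ref{main3}, because $\A^n/\Sy_n\simeq\A^n$.
\end{proof}

\section{Zero-cycles on the symmetric powers of $E\times C$}\label{curves}

From now on $k=\C$. We fix $m\geq2$ and identify $\mu_m$ with $\Z/m$. For a surface $Z$, classes $x,x'\in H^2(Z,\Z)$ and $1\leq i\leq n$, set
\[
\epsilon_{n,i}(x,x'):=\sum_{\substack{J\subset\{1,\dots,n\}\\|J|=i}}\ \prod_{j\in J}\mathrm{pr}_j^*x\ \prod_{j\notin J}\mathrm{pr}_j^*x'\ \in H^{2n}(Z^n,\Z).
\]

\subsection{The choice of the curves}

\begin{prop}\label{choice}
There are smooth projective complex curves $E$ and $C$, of genus $1$ and $2$, and classes $\xi\in H^1(E,\Z)$ and $\eta,\eta'\in H^1(C,\Z)$, with the following properties.
\begin{enumerate}
\item[(i)] The Hodge group of $H^1(E,\Q)\oplus H^1(C,\Q)$ is $\mathrm{SL}_2\times\mathrm{Sp}_4$.
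\item[(ii)] The classes $\eta,\eta'$ span a Lagrangian subspace of $H^1(C,\Q)$.
\item[(iii)] Let $Z=E\times C$, $x=\xi\times\eta$ and $x'=\xi\times\eta'$. For all $1\leq i\leq n$ and all primes $\ell\mid m$, the image of $\epsilon_{n,i}(x,x')$ in $H^{2n}(\C(Z^n),\Z/\ell)$ is nonzero.
\end{enumerate}
\end{prop}

\begin{proof}
Choose curves over $\overline\Q[[s]]$, of arithmetic genus $1$ and $2$, with smooth generic fibres and with irreducible rational nodal special fibres $E_0$ and $C_0$. Substituting algebraically independent power series in the versal deformations of $E_0$ and $C_0$, we may arrange that the moduli of the generic fibres are generic over $\overline\Q$. Fix an isomorphism of the algebraic closure of $\overline\Q((s))$ with $\C$. This gives the curves $E$ and $C$. It also gives a valuation of $\C$ with value group $\Q$ and residue field $\overline\Q$.

The Jacobians of $E$ and $C$ have endomorphism ring $\Z$, so their Hodge groups are $\mathrm{SL}_2$ and $\mathrm{Sp}_4$; see \cite{MZ}. The Lie algebras of these groups are simple and not isomorphic. Goursat's lemma gives (i).

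Let $P$ be a product of copies of $E$ and $C$, and let $P_0$ be the corresponding product of special fibres. The generic point of $P_0$ defines a valuation of $\C(P)$ with value group $\Q$ and residue field $\overline\Q(P_0)$. Its inertia group is trivial, so we get a ring homomorphism
\[
H^*(\C(P),\Z/m)\to H^*(\overline\Q(P_0),\Z/m),
\]
compatible with the projections to the factors.

Choose a branch at each node of $E_0$ and $C_0$. For $P=E$ and $P=C$, the residues along these branches give homomorphisms
\[
\res_0:H^1(E,\Z/m)\to\Z/m,\qquad(\res_1,\res_2):H^1(C,\Z/m)\to(\Z/m)^2.
\]
These are the evaluations on the vanishing cycles \cite[Exp.~XV]{SGA7}. As the special fibres are irreducible, they are surjective. The kernel of the second is $H^1(C_0,\Z/m)$, which is Lagrangian. It has a Lagrangian complement, and $\mathrm{Sp}_4(\Z)\to\mathrm{Sp}_4(\Z/m)$ is surjective. So there are integral classes $\eta,\eta'$ with $\eta\cup\eta'=0$ whose images under $(\res_1,\res_2)$ are $(1,0)$ and $(0,1)$. This gives (ii). Choose $\xi$ with $\res_0(\xi)=1$.

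Finally take $P=Z^n$. Take successive residues in the $2n$ factors of $P_0$, using $\res_0$ in the copies of $E$, $\res_1$ in the first $i$ copies of $C$, and $\res_2$ in the others. We obtain a homomorphism $H^{2n}(\C(Z^n),\Z/\ell)\to\Z/\ell$. It takes the value $\pm1$ on the term $J=\{1,\dots,i\}$ of $\epsilon_{n,i}(x,x')$, and it vanishes on the other terms. This proves (iii).
\end{proof}

\subsection{The divisibility statement}

We keep the notation of Proposition \ref{choice}. Let $L/\C$ be a finitely generated field. We say that a point $y\in(S^nZ)(L)$ is \emph{split} if its zero-cycle can be written as $D'+D''$, where $D''$ is effective or zero and
\[
D'=N_{L'/L}[f]\quad\text{with}\quad f^*x\in mH^2(L'),
\]
for some finite extension $L'/L$ and some $f\in Z(L')$. Here the norm is taken at the level of cycles.

\begin{prop}\label{key}
Let $F=\C(S^nZ)$ and $\delta=\delta_{S^nZ}$. Suppose that in $CH_0((S^nZ)_F)$ we have
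\begin{equation}\label{relation}
e[\delta]=z+\sum_j c_j\,N_{L_j/F}[y_j],
\end{equation}
where $e,c_j\in\Z$, the class $z$ is constant, the extensions $L_j/F$ are finite, and the points $y_j\in(S^nZ)(L_j)$ are split. Then $v_\ell(e)\geq v_\ell(m)+v_\ell(n)$ for every prime $\ell\mid m$.
\end{prop}

\begin{proof}
For $1\leq i\leq n$, let $V_i=S^iZ\times S^{n-i}Z$, and let $\alpha_i:V_i\to S^nZ$ be the addition map. Write each $y_j$ as $D'+D''$, and group the terms according to the degree $i$ of $D'$. Then (\ref{relation}) becomes
\begin{equation}\label{relation2}
e[\delta]=z+\sum_{i=1}^n\alpha_{i*}\zeta_i,
\end{equation}
where the zero-cycle $\zeta_i$ on $(V_i)_F$ is an integral combination of norms of such points $(D',D'')$.

Let $F'=\C(Z^n)$, and let $T=H^1(E,\Q)\otimes H^1(C,\Q)\subset H^2(Z,\Q)$. We write $w\mapsto\overline w$ for the restriction map $H^{2n}(Z^n,\Q)\to H^{2n}(F')\otimes\Q$. Averaging over $\Sy_i\times\Sy_{n-i}$ and applying Lemma \ref{action}, we get maps
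\[
\varphi_i:T^{\otimes n}\to H^{2n}(V_i,\Q)\xrightarrow{\ \zeta_i^*\ }H^{2n}(F)\otimes\Q\to H^{2n}(F')\otimes\Q.
\]
The class $x^{\otimes n}$ is $\Sy_n$-invariant, so it lies in $H^{2n}(S^nZ,\Q)$. Evaluating it on (\ref{relation2}) gives
\begin{equation}\label{sum}
e\cdot\overline{x^{\otimes n}}=\sum_{i=1}^n\varphi_i(x^{\otimes n}).
\end{equation}

\emph{Symmetry of $\varphi_i$.} By Lemma \ref{action}(ii), we have $\varphi_i(w)=\overline{\psi_i(w)}$ for a morphism of Hodge structures $\psi_i:T^{\otimes n}\to H^{2n}(Z^n,\Q)$. The values of $\varphi_i$ come from $F$, so they are $\Sy_n$-invariant. After averaging, we may assume that those of $\psi_i$ are invariant too.

The variety $Z^n$ is a product of $2n$ curves. Each K\"unneth component of $H^{2n}(Z^n,\Q)$ other than $T^{\otimes n}$ involves the $H^2$ of one of these curves, so it vanishes at the generic point. We may thus assume that $\psi_i$ takes values in $(T^{\otimes n})^{\Sy_n}$.

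By Proposition \ref{choice}(i), the map $\psi_i$ commutes with $\mathrm{SL}_2\times\mathrm{Sp}_4$. Let $\Lambda=\Q\eta+\Q\eta'$, and let $T_0=\xi\otimes\Lambda=\Q x+\Q x'$. Consider a cocharacter of $\mathrm{SL}_2\times\mathrm{Sp}_4$ that has weight $1$ on $\Q\xi$ and $\Lambda$, and weight $-1$ on Lagrangian complements. The subspace of weight $2n$ in $T^{\otimes n}$ is $T_0^{\otimes n}$. So $\psi_i$ restricts to a map $T_0^{\otimes n}\to(T_0^{\otimes n})^{\Sy_n}$, which commutes with the Levi subgroup $\mathrm{GL}(\Lambda)\subset\mathrm{Sp}_4$. The target is absolutely irreducible and has multiplicity one in the source. Hence this map is $\kappa_i$ times the average over $\Sy_n$, for some $\kappa_i\in\Q$. In particular,
\begin{equation}\label{kappa}
\varphi_i(x^{\otimes n})=\kappa_i\,\overline{x^{\otimes n}},\qquad
\varphi_i\big(x^{\otimes i}\otimes x'^{\otimes(n-i)}\big)=\kappa_i\binom ni^{-1}\,\overline{\epsilon_{n,i}(x,x')}.
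\end{equation}

\emph{Integrality of $\varphi_i$.} The left-hand side of the second formula in (\ref{kappa}) is the image of an integral combination of transfers of classes
\[
D'^*(x^{\otimes i})\cdot D''^*(x'^{\otimes(n-i)}).
\]
By Lemma \ref{norm}, the first factor is $m^i$ times an integral class, and the second factor is integral. So this left-hand side lies in $m^iH^{2n}(F')$.

The group $H^{2n}(F')$ is torsion-free (Theorem \ref{tf}). By Proposition \ref{choice}(iii), its element $\overline{\epsilon_{n,i}(x,x')}$ is not divisible by $\ell$. Therefore
\[
v_\ell(\kappa_i)\geq i\,v_\ell(m)+v_\ell\binom ni\geq i\,v_\ell(m)+v_\ell(n)-v_\ell(i)\geq v_\ell(m)+v_\ell(n).
\]
Here we used $i\binom ni=n\binom{n-1}{i-1}$ and $v_\ell(i)\leq i-1$.

Finally, $\overline{x^{\otimes n}}=\overline{\epsilon_{n,n}(x,x')}$ is nonzero. So (\ref{sum}) and (\ref{kappa}) give $e=\sum_i\kappa_i$, and the proposition follows.
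\end{proof}

\section{A degeneration and proof of Theorem \ref{main2}}\label{degen}

\subsection{The family}

Let $Z=E\times C$ and $x=\xi\times\eta$ be as in Proposition \ref{choice}. Choose $a\in\C(E)^*$ and $b\in\C(C)^*$ whose Kummer classes are $\xi$ and $\eta$ modulo $m$. These functions are nonconstant, hence algebraically independent. So $\C(Z)=\C(a,b,c)$ for some $c$, and $a,b,c$ satisfy an irreducible polynomial equation $g(a,b,c)=0$.

We now regard $a,b,c$ as coordinates on $\A^3$. Choose an affine open set $U\subset\{ab\neq0\}\subset\A^3$ such that $Z^\circ:=U\cap\{g=0\}$ is a nonempty open subset of $Z$. Up to sign, the degree $m$ symbol algebra $(a,b)_m$ on $Z^\circ$ represents the image of $x$ in the Brauer group. Thus, for a finitely generated field $L/\C$ and $f\in Z^\circ(L)$,
\begin{equation}\label{splits}
\text{if $f^*(a,b)_m$ is split, then $f^*x\in mH^2(L)$.}
\end{equation}

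Consider the deformation to the normal cone
\[
\mc W=\{\,t\,u_0=g\,u_1\,\}\subset U\times\P^1\times\A^1_t,\qquad s:=u_1/u_0=t/g.
\]
On the open set $\mc W'=\{s\neq-1,\infty\}$ we have the Azumaya algebra
\[
\mc A=\big(a,\ b(1+s)\big)_m.
\]
Let $\mc X\to\mc W$ be a projective morphism, with $\mc X$ integral, whose restriction to $\mc W'$ is the Severi--Brauer scheme of $\mc A$.

Let $\mc W^\circ=\{s\neq0\}\subset\mc W$, and let $\mc X^\circ\subset\mc X$ be its inverse image. With $u=1/s$, the equation of $\mc W^\circ$ is $tu=g$. So $\mc W^\circ$ is smooth over $\A^1_t$. It contains the part of $\mc W$ where $t\neq0$, and its fibre at $t=0$ is $Z^\circ\times(\P^1\setminus\{s=0\})$.

Let $Q\subset\mc X$ be the inverse image of $Z^\circ\times\P^1\times\{0\}$. Then $Q^\circ:=Q\cap\mc X^\circ$ is the whole fibre of $\mc X^\circ$ at $t=0$. We shall use three properties.
\begin{enumerate}
\item[(a)] The morphism $Q\to Z^\circ$ is projective.
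\item[(b)] The complement $Q\setminus Q^\circ$ lies over $s=0$, so it is the Severi--Brauer scheme of $(a,b)_m$ over $Z^\circ$.
\item[(c)] The morphism $Q^\circ\to Z^\circ$ has a rational section $\sigma$, at whose generic point $\mc X^\circ$ is smooth over $\A^1_t$.
\end{enumerate}
For (c), put $s=b^{-1}-1$. This defines a $\C(Z)$-point of $\mc W'\cap\mc W^\circ$ above $t=0$, at which $\mc A$ is the split algebra $(a,1)_m$.

Let $K=\bigcup_d\C((t^{1/d}))$. Let $X$ be a resolution of a projective compactification of $\mc X_K=\mc X^\circ_K$. This is a smooth projective $K$-variety of dimension $m+2$. It is birational to the Severi--Brauer variety of
\[
\big(a,\ b(1+t/g)\big)_m\quad\text{over }K(a,b,c).
\]
Adjoining $a^{1/m}$ splits this algebra and keeps the base field rational. So $X$ has a unirational parametrization of degree $m$, and $\Tor(X)$ divides $m$.

\subsection{Specializing the generic point}

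\begin{prop}\label{lower}
For all $n\geq1$ and all primes $\ell\mid m$, we have
\[
v_\ell\big(\Tor(S^nX)\big)\geq v_\ell(m)+v_\ell(n).
\]
\end{prop}

\begin{proof}
Let $e=\Tor(S^nX)$. Let $\mc V$ be the $n$-th symmetric power of $\mc X^\circ$ relative to $\A^1_t$. Its fibre at $t=0$ is $S^nQ^\circ$.

An open subset of $S^nX$ maps properly and birationally onto $\mc V_K$. Restricting and pushing forward, we see that $e$ times the class of the generic point of $\mc V_K$ comes from $CH_0(\mc V_K)$. This relation already holds over $\C((t^{1/d}))$ for some $d$. Let $\mc V'$ be the base change of $\mc V$ to $\C[[t^{1/d}]]$.

Let $F=\C(S^nZ)$. The section $\sigma$ defines a point $y\in(S^nQ^\circ)(F)$ above $\delta_{S^nZ}$. Geometrically, it consists of $n$ distinct points at which $\mc X^\circ$ is smooth over $\A^1_t$, by (c). So $\mc V'$ is smooth over $\C[[t^{1/d}]]$ at $y$. The local ring $A$ of $\mc V'$ at $y$ is regular, with residue field $F$, and it has a regular system of parameters beginning with $t^{1/d}$.

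Apply (\ref{sp}) to the $A$-scheme $\mc V'\times_{\C[[t^{1/d}]]}\Spec A$. It has a tautological section, so the class of the generic point specializes to $[y]$. A class defined over $\C((t^{1/d}))$ specializes at the first step to a class from $CH_0(S^nQ^\circ)$, and the later steps preserve such classes. Hence
\[
e[y]\ \text{ is constant in }\ CH_0((S^nQ^\circ)_F).
\]

By the localization sequence, in $CH_0((S^nQ)_F)$ the class $e[y]$ is the sum of a constant class and of a zero-cycle supported on $S^nQ\setminus S^nQ^\circ$. By (a), we can push this relation forward to $S^nZ^\circ$. We then apply the localization sequence to $S^nZ^\circ\subset S^nZ$. The result is a relation of the form (\ref{relation}), in which each point $y_j\in(S^nZ)(L_j)$ is of one of two kinds.

A point of the first kind is the image of an effective cycle on $Q_{L_j}$ that contains a closed point of $Q\setminus Q^\circ$. Let $L'$ be the residue field of that closed point, and let $f\in Z^\circ(L')$ be its image. By (b) and (\ref{splits}), we have $f^*x\in mH^2(L')$. So $y_j$ is split.

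A point of the second kind is an effective cycle on $Z_{L_j}$ that contains a closed point $f:\Spec L'\to Z\setminus Z^\circ$. Then $f$ factors through a point or an affine curve, and $f^*x=0$. Again $y_j$ is split.

We conclude by Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The field $K$ is isomorphic to $\C$, so we may regard $X$ as a complex variety. Let $Y$ be a smooth projective model of $S^nX$. Since $\Tor(X)$ divides $m$, Theorem \ref{main1} gives
\[
\Tor(S^nX)\ \big|\ \Tor(Y)\ \big|\ N(m,n).
\]
Let $\ell$ be a prime dividing $m$, and let $r=\ell^{\lfloor\log_\ell n\rfloor}$. By Lemma \ref{mono} and Proposition \ref{lower},
\[
v_\ell\big(\Tor(S^nX)\big)\geq v_\ell\big(\Tor(S^rX)\big)\geq v_\ell(m)+\lfloor\log_\ell n\rfloor=v_\ell\big(N(m,n)\big).
\]
So both divisibilities are equalities.
\end{proof}

\begin{rmk}
The $r$-th divided power of the group $\Z/m$ is cyclic of order $m\prod_{\ell\mid m}\ell^{v_\ell(r)}$; see \cite{EM}. Thus $N(m,n)$ is the exponent of the divided power algebra of $\Z/m$ in degrees $1$ to $n$. The numbers $m^i\binom ni$ in the proof of Proposition \ref{key} generate the relations of this algebra in degree $n$.
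\end{rmk}

\section{Betti cohomology of function fields}\label{betti}

The facts in this section are standard. Let $F/\C$ be a finitely generated field. The limit of the groups $H^j(U,\Z/m)$ is the Galois cohomology group $H^j(F,\Z/m)$, and the kernel of $H^j(F)\to H^j(F,\Z/m)$ is $mH^j(F)$. A finite extension $L/F$ comes from a finite covering map, so it gives a transfer $H^j(L)\to H^j(F)$. The next statement is a consequence of the norm residue isomorphism theorem.

\begin{thm}[{\cite[Th\'eor\`eme 3.1]{CTV}}]\label{tf}
The groups $H^j(F)$ are torsion-free.
\end{thm}

Let $V$ be a projective complex variety, possibly singular. A point $y\in V(L)$ defines a pullback $y^*:H^j(V,\Q)\to H^j(L)\otimes\Q$. Using transfers and additivity, we attach to every zero-cycle $\zeta$ on $V_F$ a map
\[
\zeta^*:H^j(V,\Q)\to H^j(F)\otimes\Q.
\]
This is compatible with morphisms of $V$ and with extensions of $F$.

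\begin{lemma}\label{action}
\begin{enumerate}
\item[(i)] The map $\zeta^*$ depends only on the class of $\zeta$ in $CH_0(V_F)$. It is zero if this class is constant and $j>0$.
\item[(ii)] Suppose that $V$ is the quotient of a smooth projective variety by a finite group, and that $F=\C(P)$ with $P$ smooth and projective. Then $\zeta^*$ factors through a morphism of Hodge structures $H^j(V,\Q)\to H^j(P,\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Spread out $\zeta$ to a cycle $\mc Z$ on $U\times V$, where $U$ is a smooth model of $F$. It has a class $[\mc Z]$ in Borel--Moore homology. Under Poincar\'e duality on $U$, we have $\zeta^*w=\mathrm{pr}_{U*}(\mathrm{pr}_V^*w\cap[\mc Z])$. If $\zeta$ is rationally trivial, then so is $\mc Z$ after shrinking $U$, and then $[\mc Z]=0$. The second assertion is clear.

(ii) Take $U\subset P$ so small that the components of $\mc Z$ are finite and \'etale over $U$. Then $H^j(V,\Q)\to H^j(U,\Q)$ is built from pullbacks and transfers, so it is a morphism of mixed Hodge structures. Its source is pure of weight $j$. Its image therefore lies in $W_jH^j(U,\Q)$, which is the image of $H^j(P,\Q)$ \cite{Del}. The map lifts to $H^j(P,\Q)$ because polarizable Hodge structures are semisimple.
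\end{proof}

For $w\in H^2(V,\Z)$, we regard $w^{\otimes i}$ as a class in $H^{2i}(S^iV,\Q)=H^{2i}(V^i,\Q)^{\Sy_i}$. The following lemma is a case of the multiplicative transfer of Evens \cite{Ev}.

\begin{lemma}\label{norm}
Let $w\in H^2(V,\Z)$ and let $D\in(S^iV)(L)$. Then $D^*(w^{\otimes i})$ lies in $H^{2i}(L)$. If $D=N_{L'/L}[f]$ with $f\in V(L')$ and $f^*w\in mH^2(L')$, then it lies in $m^iH^{2i}(L)$.
\end{lemma}

\begin{proof}
Sums of effective cycles correspond to products of classes. So we may assume that $D=N_{L'/L}[f]$ with $[L':L]=i$. Write $f^*w=dw'$ with $w'\in H^2(L')$, where $d=1$ for the first assertion and $d=m$ for the second.

Represent $L'/L$ by a finite covering $\pi:U'\to U$, and $w'$ by the first Chern class of a topological line bundle $\mc L$ on $U'$. Then
\[
D^*(w^{\otimes i})=d^{\,i}\,c_i(\pi_*\mc L).
\]
Indeed, on a Galois closure both sides pull back to the product of the $i$ conjugates of $f^*w$, and this pullback is injective in rational cohomology. The class $c_i(\pi_*\mc L)$ is integral.
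\end{proof}

\end{document}
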